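# A short proof of Zhou's min-max theorem for minimal tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou proved that a homotopy class of sweepouts by tori with positive width contains a minimizing sequence all of whose almost maximal slices are close, as varifolds, to a union of a minimal torus and minimal spheres. We give a short proof that uses no harmonic replacement, no neck analysis and no quasiconformal mapping theory. The main tool is the elementary inequality $\operatorname{Area}(v)\le\frac18\|\Delta v\|_{L^1}^2$ for maps of the plane. It gives compactness of almost conformal Palais–Smale sequences, after which a single step of gradient descent is enough to tighten a sweepout.

## 1. Introduction

### The theorem

Let $N\subset\mathbb R^k$ be a closed Riemannian manifold, isometrically embedded. For $\xi=(\xi_1,\xi_2)\in\mathbb R^k\times\mathbb R^k$ put $J(\xi)=|\xi_1\wedge\xi_2|$. A map $u$ from a Riemann surface has area and energy
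$$A(u)=\int J(\nabla u)\ \le\ E(u)=\frac12\int|\nabla u|^2 ,$$
with equality exactly when $u$ is (weakly) conformal. If $u$ takes values in $N$, its varifold is
$$V(u)(h)=\int h(u,\operatorname{im}du)\,J(\nabla u),\qquad h\in C^0(G_2N).$$
The integrand is a continuous function of $(u,\nabla u)$ bounded by $C|\nabla u|^2$. Hence $V$ is continuous under strong $W^{1,2}$ convergence. The distance $d_V$ of [CM] metrizes weak convergence of varifolds of bounded mass.

Let $T=\mathbb R^2/\mathbb Z^2$. For $\tau$ in the upper half plane $\mathbb H$, let $T_\tau\cong\mathbb C/(\mathbb Z+\tau\mathbb Z)$ be $T$ with the complex coordinate $x+\tau y$. Write $E(u,\tau)$ for the energy on $T_\tau$.

As in [Z1], let $\Omega$ be the space of continuous paths $[0,1]\to C^0\cap W^{1,2}(T,N)$ whose end maps are constant or map $T$ to a circle. We use only that the end maps have zero area and that the end condition is invariant under diffeomorphisms of $T$. The width of a homotopy class $[\beta]$ in $\Omega$ is
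$$W=\inf_{\rho\in[\beta]}\max_t A(\rho(t)).$$
We write $(\rho,\tau)\in[\beta]$ if $\rho\in[\beta]$ and $\tau:[0,1]\to\mathbb H$ is continuous, with $\tau=i$ at any end where $\rho$ is a constant map.

**Theorem 1** (Zhou [Z1, Theorem 1.1]). *If $W>0$, there are $(\rho_n,\tau_n)\in[\beta]$ with $\max_tE(\rho_n(t),\tau_n(t))\to W$ and the following property. For every $\varepsilon>0$ there are $n_0$ and $\delta>0$ such that, whenever $n>n_0$ and*
$$E(\rho_n(t),\tau_n(t))>W-\delta,$$
*there are a conformal harmonic torus $u_0:T_{\tau_0}\to N$, possibly constant, and finitely many harmonic spheres $u_1,\dots,u_l:S^2\to N$ with*
$$d_V\Big(V(\rho_n(t)),\ \sum_{j=0}^lV(u_j)\Big)\le\varepsilon,\qquad \sum_{j=0}^lA(u_j)=W.$$

### Previous work

Min-max minimal spheres were constructed by Sacks and Uhlenbeck [SU] and, without loss of energy, by Jost [J]. Colding and Minicozzi [CM] proved the analogue of Theorem 1 for spheres by harmonic replacement. Zhou [Z1] combined their method with Ahlfors–Bers theory and with the analysis of degenerating tori in [DLL].

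Harmonic replacement is also the method of the later extensions to higher genus [Z2] and to free boundaries [LSZ], and of the 2026 paper of Cheng and Zhou [CZ]. It is the only proof of Theorem 1 that I know. The viscosity method of Rivière and Pigati [R, PiR] realizes widths by a different route, but needs a substantial regularity theory for parametrized varifolds.

Ordinary gradient descent meets a known obstacle. Weak limits of Palais–Smale sequences for $E$ are harmonic [B, FMS], but such sequences can lose energy in necks [P].

### What is new

We show that this obstacle disappears for almost conformal sequences (Theorem 2). This holds even when the Palais–Smale condition is taken in the weak, conformally invariant sense dual to $\|\varphi\|_\infty+\|\nabla\varphi\|_2$. Each part of the proof of Theorem 1 then becomes simpler.

| Step | In [CM, Z1] | Here |
|---|---|---|
| Compactness | Small-energy estimates for harmonic maps, and estimates for almost harmonic maps on long cylinders | One linear inequality (§3), with no neck estimate (§4) |
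| Making slices almost conformal | Smoothing the sweepout, and continuity estimates for quasiconformal maps and their inverses | A partition of unity and a harmonic 1-form (§5) |
| Tightening | Energy convexity, continuity of harmonic replacement, comparison of iterated replacements, and a covering argument | One step of gradient descent (§6) |

Besides textbook analysis and Riemann surface theory, the proof quotes one result, Hélein's theorem [H]: *a weakly harmonic $W^{1,2}$ map from a surface to $N$ is smooth.* Even this is only a convenience, since §7 reduces the case we need to the classical smoothness of continuous weakly harmonic maps. No lemma of [CM] or [Z1] is used.

## 2. Almost minimal sequences

On a Riemann surface, a *test map* is a compactly supported $\varphi\in C^0\cap W^{1,2}$ with values in $\mathbb R^k$. Put
$$\|\varphi\|=\|\varphi\|_\infty+\|\nabla\varphi\|_2 .$$
This norm is conformally invariant, and $\|\eta\varphi\|\le\|\eta\|\|\varphi\|$ for scalar $\eta$.

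Let $\Pi$ be the nearest point projection onto $N$. For $y\in N$, let $P(y)=d\Pi(y)$ be the orthogonal projection onto $T_yN$. The first variation of energy at an $N$-valued map $u$ is
$$L_u(\varphi)=\int\nabla u\cdot\nabla(P(u)\varphi)=\int\nabla u\cdot\nabla\varphi+\int Q(u)\cdot\varphi,\qquad |Q(u)|\le\Lambda|\nabla u|^2. \tag{1}$$
Here $Q(u)=\sum_i\partial_i(P(u))\,\partial_iu$, and $\Lambda>0$ depends only on $N$. The map $u$ is weakly harmonic if $L_u=0$. Define the *slope*
$$\sigma(u)=\sup\{L_u(\varphi):\ \varphi\text{ a test map},\ \|\varphi\|\le1\}.$$

**Definition.** A sequence of continuous finite-energy maps $u_n:\Sigma_n\to N$, on Riemann surfaces that need not be closed, is *almost minimal* if
$$\sup_nE(u_n)<\infty,\qquad \sigma(u_n)\to0,\qquad E(u_n)-A(u_n)\to0 .$$

This property is preserved by conformal changes of variable and by restriction to open subsets.

We record three consequences of (1) and of the inequality $|J(\xi)-J(\zeta)|\le(|\xi|+|\zeta|)|\xi-\zeta|$.

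* **(F1)** If $e=E(u;\operatorname{supp}\varphi)$, then $|L_u(\varphi)|\le C(\sqrt e+e)\|\varphi\|$.
* **(F2)** If $E(u),E(v)\le M$ and $\|\varphi\|\le1$, then
$$|E(u)-E(v)|+|A(u)-A(v)|+|L_u(\varphi)-L_v(\varphi)|\le C(N,M)\|u-v\|.$$
* **(F3)** As $\tau'\to\tau$ in $\mathbb H$, replacing $T_\tau$ by $T_{\tau'}$ changes $E$ and $\|\cdot\|$ by factors $1+o(1)$. It changes $L_u(\varphi)$ by $o(1)\|\varphi\|$, uniformly for $E(u)\le M$. It does not change $A$ or $V$.

**Theorem 2.** *Let $u_n:T_{\tau_n}\to N$ be almost minimal, with $\tau_n\in\mathbb H$ arbitrary. Then, along a subsequence,*
$$V(u_n)\to\sum_{j=0}^lV(\omega_j),\qquad E(u_n)\to\sum_{j=0}^lE(\omega_j),$$
*where all $\omega_j$ are conformal and harmonic, and $\omega_1,\dots,\omega_l$ are defined on $S^2$. If the tori converge in moduli space, $\omega_0$ is defined on the limit torus. If they degenerate, it is defined on $S^2$.*

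## 3. An area inequality

**Lemma 3.** *Suppose that $v\in W^{1,2}(\mathbb R^2,\mathbb R^k)$ satisfies*
$$\Big|\int\nabla v\cdot\nabla\varphi\Big|\le a\|\varphi\|_\infty+b\|\nabla\varphi\|_2\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R^2,\mathbb R^k). \tag{2}$$

1. *Then $A(v)\le\frac18a^2+b\,(2\|\nabla v\|_2+b)$.*
2. *If $v_n$ satisfy (2) with $a_n$ bounded and $b_n\to0$, and $\nabla v_n\rightharpoonup0$ in $L^2$, then $\nabla v_n\to0$ in $L^1_{\rm loc}$.*

*Proof.* Regard $\int\nabla v\cdot\nabla\varphi$ as a linear functional of $(\varphi,\nabla\varphi)\in C_0\times L^2$. By the Hahn–Banach and Riesz theorems,
$$\int\nabla v\cdot\nabla\varphi=\int\varphi\cdot dm+\int F\cdot\nabla\varphi ,$$
where $m$ is an $\mathbb R^k$-valued measure of mass at most $a$, and $\|F\|_2\le b$. Projecting $F$ orthogonally onto the closure of the gradients, we may assume $\operatorname{curl}F=0$.

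Let $K(x)=-x/(2\pi|x|^2)\in L^1+L^3$ be the gradient of the fundamental solution of $-\Delta$. Put $\xi=K*m$. The field $\nabla v-\xi-F$ has zero divergence and curl, so its entries are harmonic. They lie in $L^1+L^2+L^3$, so they vanish by the mean value property. Thus
$$\nabla v=\xi+F. \tag{3}$$

*Part 1.* The key fact is that for all $p\ne q$,
$$\int_{\mathbb R^2}\big|\det\big(K(x-p),K(x-q)\big)\big|\,dx=\frac14. \tag{4}$$
Indeed, the integral is invariant under similarities of the plane, so we may take $p=(0,0)$ and $q=(1,0)$. It then equals
$$\frac1{4\pi^2}\iint\frac{|y|\,dx\,dy}{(x^2+y^2)((x-1)^2+y^2)}=\frac1{4\pi^2}\int_{\mathbb R}\frac{2\pi\,dy}{1+4y^2}=\frac14 .$$
For $p=q$ the integrand in (4) is zero.

Write $dm=\theta\,d|m|$ with $|\theta|=1$. Antisymmetry of the wedge product gives, for almost every $x$,
$$\xi_1\wedge\xi_2\,(x)=\frac12\iint\det\big(K(x-p),K(x-q)\big)\ \theta(p)\wedge\theta(q)\ d|m|(p)\,d|m|(q).$$
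By (4) and Fubini's theorem, $\int J(\xi)\le a^2/8$. By (3), $J(\nabla v)\le J(\xi)+|F|(2|\nabla v|+|F|)$. Integrating proves part 1.

*Part 2.* For every $\delta>0$, the kernel $K$ is the sum of a bounded Lipschitz function and a function of $L^1$ norm at most $\delta$. By Arzelà–Ascoli, the sequence $K*m_n$ is therefore precompact in $L^1_{\rm loc}$. By (3), so is $\nabla v_n$, and its only possible limit is $0$. ∎

The gradient of a potential of a measure need not be in $L^2$, so part 1 is a compensation estimate in the spirit of Wente's inequality. I do not know a reference for it, although it is elementary enough that it may have been noticed before. Formula (4) is equivalent to the known value $\pi^2/2$ for the area of the amoeba of a line (see [PaR]). Related determinant estimates for planar vector fields appear in [DP].

## 4. Proof of Theorem 2

Put $\varepsilon_0=\Lambda^{-2}$. The next lemma uses the reverse Hölder argument of P.-L. Lions [L]. Concentration-compactness was applied to Palais–Smale sequences for $E$ in [FMS].

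**Lemma 4.** *Let $u_n$ be almost minimal on a disc $B\subset\mathbb C$. Suppose that $u_n\rightharpoonup u$ in $W^{1,2}$ and $|\nabla u_n|^2dx\rightharpoonup\mu$ as Radon measures on $B$. Then every atom of $\mu$ has mass at least $\varepsilon_0$. If $\mu$ has no atoms, then $u_n\to u$ in $W^{1,2}_{\rm loc}(B)$, and $u$ is conformal and harmonic.*

*Proof.* Put $w_n=u_n-u$, so that $w_n\to0$ in $L^2$. By weak convergence,
$$|\nabla w_n|^2dx\rightharpoonup\nu:=\mu-|\nabla u|^2dx .$$
Fix $0\le\eta\in C_c^\infty(B)$ and put $v_n=\eta w_n$.

*The area of $v_n$.* For $\varphi\in C_c^\infty(\mathbb R^2,\mathbb R^k)$, formula (1) gives
$$\Big|\int\nabla u_n\cdot\nabla(\eta\varphi)\Big|\le\Lambda\|\varphi\|_\infty\int\eta|\nabla u_n|^2+\sigma(u_n)\|\eta\|\|\varphi\| .$$
In the limit, $|\int\nabla u\cdot\nabla(\eta\varphi)|\le\Lambda\|\varphi\|_\infty\int\eta\,d\mu$. Moreover,
$$\int\nabla v_n\cdot\nabla\varphi=\int\nabla w_n\cdot\nabla(\eta\varphi)+\int w_n\cdot(2\nabla\eta\cdot\nabla\varphi+\varphi\,\Delta\eta).$$
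So $v_n$ satisfies (2) with $a_n=2\Lambda\int\eta\,d\mu+o(1)$ and $b_n=o(1)$. Since $\nabla v_n-\eta\nabla w_n\to0$ in $L^2$, Lemma 3 yields
$$\limsup\int\eta^2J(\nabla w_n)\le\frac{\Lambda^2}2\Big(\int\eta\,d\mu\Big)^2,\qquad \eta\nabla w_n\to0\ \text{ in }L^1. \tag{5}$$

*From area to energy.* The function $\Phi(\xi)=\frac12|\xi|^2-J(\xi)\ge0$ satisfies
$$\Phi(\zeta)\le\Phi(\xi+\zeta)+C|\xi||\zeta|.$$
For $|\zeta|\le|\xi|$ this follows from $\Phi(\zeta)\le\frac12|\zeta|^2$. Otherwise it follows from $|\Phi(\xi+\zeta)-\Phi(\zeta)|\le C(|\xi|+|\zeta|)|\xi|$. Hence
$$\int\eta^2\Phi(\nabla w_n)\le\int\eta^2\Phi(\nabla u_n)+C\int\eta^2|\nabla u||\nabla w_n| .$$
The first term on the right tends to zero because $E(u_n)-A(u_n)\to0$. So does the second: $\eta|\nabla w_n|$ is bounded in $L^2$ and tends to zero in $L^1$, so it tends weakly to zero in $L^2$. With (5), this gives
$$\int\eta^2d\nu\le\Lambda^2\Big(\int\eta\,d\mu\Big)^2.$$
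Approximating indicator functions, we obtain
$$\nu(S)\le\Lambda^2\mu(S)^2 \tag{6}$$
for all compact sets $S\subset B$, and hence for all Borel sets.

*Conclusion.* At an atom $p$ we have $\nu(\{p\})=\mu(\{p\})$, so (6) gives $\mu(\{p\})\ge\varepsilon_0$.

If there are no atoms, partition $B$ into finitely many Borel sets of $\mu$-measure at most $\delta$. Summing (6) gives $\nu(B)\le\Lambda^2\delta\,\mu(B)$ for every $\delta>0$. So $\nu=0$ and the convergence is locally strong. We can then pass to the limit to get $\Phi(\nabla u)=0$ and $L_u=0$. ∎

Write $B_r\subset\mathbb C$ for the disc of radius $r$ about $0$.

**Lemma 5 (capping).** *Let each Riemann surface $\Sigma_n$ contain a conformal copy of $B_3$. Let $u_n$ be almost minimal on $\Sigma_n\setminus\overline B_1$, with $E(u_n;B_3\setminus\overline B_1)\to0$. Then there is an almost minimal sequence $\tilde u_n$ on $\Sigma_n$, defined for large $n$, with $\tilde u_n=u_n$ outside $B_2$ and $E(\tilde u_n;B_3)\to0$.*

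*Proof.* By Fubini's theorem there are $r_n\in(1,2)$ such that the loops $c_n(\theta)=u_n(r_ne^{i\theta})$ are in $W^{1,2}$ and $\int|c_n'|^2\to0$. In particular $\|c_n-c_n(0)\|_\infty\to0$. Keep $u_n$ outside $B_{r_n}$, and inside put
$$\tilde u_n(re^{i\theta})=\Pi\Big(c_n(0)+\frac r{r_n}\big(c_n(\theta)-c_n(0)\big)\Big).$$
Then $E(\tilde u_n;B_3)\to0$, and therefore $E(\tilde u_n)-A(\tilde u_n)\to0$.

Fix $\eta\in C_c^\infty(B_3)$ equal to $1$ on $B_2$. For every test map $\varphi$ on $\Sigma_n$,
$$L_{\tilde u_n}(\varphi)=L_{u_n}((1-\eta)\varphi)+L_{\tilde u_n}(\eta\varphi).$$
The first term is $o(1)\|\varphi\|$ because $\sigma(u_n)\to0$. The second is $o(1)\|\varphi\|$ by (F1). ∎

*Proof of Theorem 2.* We pass to subsequences freely. It is enough to prove the varifold convergence. The energy identity then follows by taking $h=1$, because $E(u_n)-A(u_n)\to0$.

**Step 1: a fixed closed surface.** Let $u_n$ be almost minimal on a fixed closed Riemann surface $\Sigma$. We prove the conclusion with $\omega_0$ defined on $\Sigma$. Following the idea of Struwe [St] and Brezis–Coron [BC], we remove one bubble at a time.

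Assume $u_n\rightharpoonup u$ and $|\nabla u_n|^2dx\rightharpoonup\mu$. If $\mu$ has no atoms, Lemma 4 gives strong convergence, and we are done with $\omega_0=u$.

Otherwise $\mu$ has finitely many atoms, by Lemma 4. Choose a conformal chart $B_2$ in which $0$ is the only atom. The continuous functions
$$q_n(r)=\max_{|x|\le1}\int_{B_r(x)}|\nabla u_n|^2,\qquad 0\le r\le\tfrac12,$$
satisfy $q_n(0)=0$, and $\liminf q_n(r)\ge\varepsilon_0$ for each $r>0$. So there are $r_n\to0$ with $q_n(r_n)=\varepsilon_0/2$. Let $x_n$ attain this maximum. Every limit point of $x_n$ is an atom, so $x_n\to0$.

The maps $\hat u_n(z)=u_n(x_n+r_nz)$ are almost minimal on each disc in $\mathbb C$. On each fixed unit disc they satisfy $\int|\nabla\hat u_n|^2\le\varepsilon_0/2$ for large $n$. By Lemma 4 no atoms can form, and $\hat u_n\to\omega$ in $W^{1,2}_{\rm loc}(\mathbb C)$. The limit is conformal and harmonic, has finite energy, and satisfies $\int_{B_1}|\nabla\omega|^2=\varepsilon_0/2$.

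The map $\omega$ extends to a harmonic sphere. It is bounded with finite energy, so it lies in $W^{1,2}(S^2,N)$. Let $\eta_r$ be dilates of a fixed cutoff equal to $1$ near $\infty\in S^2$, with supports shrinking to that point. Their norms $\|\eta_r\|$ are constant. By (F1), $L_\omega(\varphi)=L_\omega(\eta_r\varphi)\to0$ for every test map $\varphi$ on $S^2$. Thus $\omega$ is weakly harmonic on $S^2$, hence smooth.

Choose $R_n\to\infty$ so slowly that $R_nr_n\to0$ and $\|\nabla\hat u_n-\nabla\omega\|_{L^2(B_{3R_n})}\to0$. Then
$$E(\hat u_n;B_{3R_n}\setminus B_{R_n})\to0,\qquad E(\hat u_n;B_{3R_n})\to E(\omega),\qquad V(\hat u_n|_{B_{3R_n}})\to V(\omega).$$
Apply Lemma 5, with the disc $B_{3R_nr_n}(x_n)$ as the copy of $B_3$. We get an almost minimal sequence $\tilde u_n$ on $\Sigma$ with
$$V(u_n)-V(\tilde u_n)\to V(\omega),\qquad E(u_n)-E(\tilde u_n)\to E(\omega)\ge\varepsilon_0/4 .$$
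Now repeat the argument with $\tilde u_n$. The limiting energy drops by at least $\varepsilon_0/4$ each time, so after finitely many repetitions we reach the case with no atoms.

**Step 2: varying tori.** After a conformal change of variable, we may assume $|\operatorname{Re}\tau_n|\le\frac12$ and $|\tau_n|\ge1$. If $\tau_n\to\tau\in\mathbb H$, then $u_n$ is almost minimal on $T_\tau$ by (F3), and Step 1 applies.

Otherwise $h_n=\operatorname{Im}\tau_n\to\infty$. The torus contains $\lfloor h_n/2\rfloor$ disjoint horizontal bands of height $2$, and one of them carries energy $o(1)$. Translate so that this band is $\{|\operatorname{Im}z|<1\}$, and cut the torus along $\operatorname{Im}z=0$. The coordinate $\zeta=e^{2\pi iz}$ identifies the cut torus with the annulus
$$\{e^{-2\pi h_n}<|\zeta|<1\}\subset S^2 .$$
Its two collars $\{|\zeta|<3e^{-2\pi h_n}\}$ and $\{|\zeta|>\frac13\}$ come from the band, so they carry energy $o(1)$. Apply Lemma 5 at each end. This gives an almost minimal sequence $\tilde u_n$ on $S^2$ with $V(u_n)-V(\tilde u_n)\to0$, and Step 1 applies again. ∎

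## 5. Making a sweepout almost conformal

The following is a version with parameters of Morrey's lemma on $\varepsilon$-conformal maps.

**Lemma 6.** *For every $\beta\in\Omega$ and $\varepsilon>0$ there is $(\gamma,\tau)\in[\beta]$ such that, for all $t$,*
$$A(\gamma(t))=A(\beta(t)),\qquad E(\gamma(t),\tau(t))<A(\gamma(t))+\varepsilon .$$

*Proof.* Let $\mathcal P$ be the set of positive definite symmetric $2\times2$ matrices with determinant at least $1$. It is closed, and it is convex because $\log\det$ is concave. For a bounded field $a:T\to\mathcal P$ put
$$E_a(u)=\frac12\int_T\operatorname{tr}(aG_u),\qquad G_u=(\partial_iu\cdot\partial_ju)_{ij},\qquad \hat a=\frac a{\sqrt{\det a}} .$$
Then $E_{\hat a}\le E_a$, and $E_{\hat a}$ is the energy for the metric $\hat a^{-1}$.

*Choosing the metrics.* For a single map $u\in W^{1,2}$ and $\delta>0$, put
$$H=G_u+\delta(1+\operatorname{tr}G_u)I,\qquad a=\sqrt{\det H}\,H^{-1}.$$
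The field $a$ has determinant $1$. It is bounded, since the ratio of the eigenvalues of $H$ is at most $1+1/\delta$. By dominated convergence,
$$E_a(u)\le\frac12\int\operatorname{tr}(aH)=\int\sqrt{\det H}\longrightarrow A(u)\qquad(\delta\to0).$$
Fix $\delta$ small and mollify $a$. By dominated convergence again, we get a smooth $a:T\to\mathcal P$ with $E_a(u)<A(u)+\varepsilon$.

The condition $E_a(\beta(t))<A(\beta(t))+\varepsilon$ is open in $t$ and convex in $a$. A partition of unity on $[0,1]$ therefore gives a smooth family $a_t$ satisfying it for every $t$. We can take $a_t=I$ at an end where $\beta(t)$ is a constant map.

*Uniformizing.* Let $g$ be a smooth metric on $T$. Let $\alpha=dx+df$ be the $g$-harmonic 1-form cohomologous to $dx$. Then $\vartheta=\alpha+i*\alpha$ is a nonzero holomorphic 1-form on a torus, so it has no zeros. Its periods $p,q$ along the two standard generators satisfy
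$$\operatorname{Im}(\bar pq)=\int\alpha\wedge*\alpha>0.$$
So $\tau_g=q/p\in\mathbb H$, and we can define
$$F_g:(T,g)\to\mathbb C/(\mathbb Z+\tau_g\mathbb Z)=T_{\tau_g},\qquad F_g(z)=\frac1p\int_0^z\vartheta .$$
This is a conformal covering map that induces an isomorphism of fundamental groups. Hence it is a diffeomorphism.

The function $f$, normalized to have mean zero, is the unique solution of a linear elliptic equation. By Schauder estimates, $\tau_g$ and $F_g\in\operatorname{Diff}^1(T)$ depend continuously on $g\in C^\infty$. The standard metric gives $\tau_g=i$ and $F_g=\mathrm{id}$.

*The homotopy.* For $s,t\in[0,1]$ put
$$g_{s,t}=\big((1-s)I+sa_t\big)^{-1},\qquad \beta_s(t)=\beta(t)\circ F_{g_{s,t}}^{-1}.$$
Composition with $C^1$ diffeomorphisms is jointly continuous on $C^0\cap W^{1,2}$; this is clear for smooth $\mathbb R^k$-valued maps and follows in general by density. The end maps are only reparametrized. So $\beta_s$ is a homotopy in $\Omega$ starting at $\beta$.

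Take $\gamma=\beta_1$ and $\tau(t)=\tau_{g_{1,t}}$. Areas are unchanged, and
$$E(\gamma(t),\tau(t))=E_{\hat a_t}(\beta(t))<A(\beta(t))+\varepsilon. \qquad ∎$$

## 6. Proof of Theorem 1

Apply Lemma 6 to a minimizing sequence for $W$. We get $(\gamma_n,\tau_n)\in[\beta]$ with
$$E(\gamma_n(t),\tau_n(t))<A(\gamma_n(t))+\tfrac1n\le W+\tfrac2n\qquad\text{for all }t. \tag{7}$$
From now on, energies, norms and slopes at time $t$ are computed on $T_{\tau_n(t)}$.

**A Taylor estimate.** There are $s_0,C_0>0$, depending only on $N$ and $W$, with the following property. If $E(u)\le W+2$, $\|\psi\|\le1$ and $0\le s\le s_0$, then $u^s=\Pi(u-s\psi)$ satisfies
$$\|u^s-u\|\le C_0s,\qquad E(u^s)\le E(u)-sL_u(\psi)+C_0s^2. \tag{8}$$
Indeed, $\nabla u^s=d\Pi(u-s\psi)(\nabla u-s\nabla\psi)$. This expression and its first two $s$-derivatives are bounded pointwise by $C(|\nabla u|+|\nabla\psi|)$. Also $|\partial_su^s|\le C$, and $\partial_su^s=-P(u)\psi$ at $s=0$. Taylor's formula gives (8), with constants independent of the conformal structure.

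**One step of descent.** By (F2) and (F3), the function $\sigma_n(t)=\sigma(\gamma_n(t))$ is continuous. By (F1), it is bounded independently of $n$. For each $t$ there is a test map $\psi$ with
$$\|\psi\|<1,\qquad L_{\gamma_n(t)}(\psi)>\sigma_n(t)-\tfrac1n .$$
These conditions are open in $t$ and convex in $\psi$. A partition of unity gives a continuous path $\psi_n(t)$ satisfying them for all $t$.

By (7), the end maps of $\gamma_n$ have energy less than $1/n$. So for $n>2/W$ there is a continuous $\chi_n:[0,1]\to[0,1]$ that vanishes at $0$ and $1$ and equals $1$ wherever $E(\gamma_n(t))\ge W/2$. Fix $0<c\le1/(2C_0)$ with $c\,\sigma_n\le s_0$ for all $n$. Define
$$\kappa_n=\chi_n\cdot\big(\sigma_n-\tfrac1n\big)^+,\qquad \rho_n(t)=\Pi\big(\gamma_n(t)-c\,\kappa_n(t)\,\psi_n(t)\big).$$
Shrinking $c$ to $0$ is a homotopy with fixed ends, so $(\rho_n,\tau_n)\in[\beta]$. By (8),
$$E(\rho_n(t))\le E(\gamma_n(t))-\frac c2\,\kappa_n(t)^2,\qquad \|\rho_n(t)-\gamma_n(t)\|\le\kappa_n(t). \tag{9}$$
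In particular,
$$W\le\max_tA(\rho_n(t))\le\max_tE(\rho_n(t))\le W+\tfrac2n .$$

**Almost maximal slices.** Suppose that $E(\rho_n(t_n))\to W$ along some subsequence. By (7) and (9), $\kappa_n(t_n)\to0$ and $E(\gamma_n(t_n))\to W$. Hence $\chi_n(t_n)=1$ for large $n$, and so $\sigma_n(t_n)\to0$. Together with (7), this says that $\gamma_n(t_n)$ is almost minimal.

By (9) and (F2), $\rho_n(t_n)$ is almost minimal too. By Theorem 2, a further subsequence converges as varifolds to a union of at most one conformal harmonic torus and finitely many harmonic spheres, of total area $W$.

If the last assertion of Theorem 1 failed for some $\varepsilon$, there would be $n_j\to\infty$ and $t_j$ with $E(\rho_{n_j}(t_j))>W-1/j$ and with $V(\rho_{n_j}(t_j))$ at distance greater than $\varepsilon$ from every such union. This contradicts the preceding paragraph. ∎

## 7. Two complements

The proof of Theorem 1 is complete. We add two observations.

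**Hélein's theorem can be avoided.** We used regularity only for maps $u$ that are both weakly harmonic and conformal. For concentric discs in a chart, put
$$e(r)=\int_{B_r}|\nabla u|^2,\qquad d=e(2r)-e(r).$$
Let $\bar u$ be the mean of $u$ on $B_{2r}\setminus B_r$. Let $\eta\in C_c^\infty(B_{2r})$ satisfy $0\le\eta\le1$, $\eta=1$ on $B_r$ and $|\nabla\eta|\le2/r$. For $v=\eta(u-\bar u)$ we have
$$\int\nabla v\cdot\nabla\varphi=-\int\eta\,Q(u)\cdot\varphi-\int(\nabla\eta\cdot\nabla u)\cdot\varphi+\int(u-\bar u)\cdot(\nabla\eta\cdot\nabla\varphi).$$
By the Cauchy–Schwarz and Poincaré inequalities, (2) holds with $a=\Lambda e(2r)+C\sqrt d$ and $b=C\sqrt d$. Also $\|\nabla v\|_2\le\sqrt{e(r)}+C\sqrt d$.

Conformality gives $e(r)\le2A(v)$. Lemma 3 and Young's inequality then yield
$$e(r)\le C\,e(2r)^2+C\big(e(2r)-e(r)\big).$$
Once $Ce(2r)\le\frac12$, this gives $e(r)\le\frac{C+1/2}{C+1}\,e(2r)$. By Morrey's Dirichlet growth theorem, $u$ is Hölder continuous. Smoothness of continuous weakly harmonic maps is classical.

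**Convergence of the maps.** Zhou's Theorem 5.1 in [Z1] also describes the limits as bubbles of the original maps. This can be read off from §4.

Use affine charts on the torus and Möbius charts on $S^2$. At each stage, the current sequence agrees with the original one outside finitely many round discs, the caps, on which its energy tends to zero. Consider the rescaling that produces a bubble $\omega$. Along a subsequence, each earlier cap shrinks to a point, leaves every compact set, or contains a fixed open disc.

The last case is impossible, since a harmonic map on a connected surface that is constant on an open set is constant [Sa]. So $\omega$ is the strong local limit of the rescaled original maps away from finitely many points. Two bubbles cannot have comparable scales and locations, since the earlier cap would then exhaust the plane.

If the tori converge, all caps shrink to points. The original maps then converge strongly to $\omega_0$, locally away from finitely many points. If the tori degenerate, the cap $\{|\zeta|>\frac13\}$ is fixed, so $\omega_0$ is constant and the bubbles carry all the energy.

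## References

[B] F. Bethuel, *Weak limits of Palais–Smale sequences for a class of critical functionals*, Calc. Var. PDE 1 (1993).

[BC] H. Brezis and J.-M. Coron, *Convergence of solutions of H-systems or how to blow bubbles*, Arch. Rational Mech. Anal. 89 (1985).

[CM] T. H. Colding and W. P. Minicozzi II, *Width and finite extinction time of Ricci flow*, Geom. Topol. 12 (2008); arXiv:0707.0108.

[CZ] D. R. Cheng and X. Zhou, *Existence of classical minimal surfaces in 4 and 5-manifolds*, arXiv:2606.24754.

[DLL] W. Ding, J. Li and Q. Liu, *Evolution of minimal torus in Riemannian manifolds*, Invent. Math. 165 (2006).

[DP] G. De Philippis and A. Pigati, *Michael–Simon inequality for anisotropic energies close to the area via multilinear Kakeya-type bounds*, arXiv:2601.10647.

[FMS] A. Freire, S. Müller and M. Struwe, *Weak compactness of wave maps and harmonic maps*, Ann. Inst. H. Poincaré Anal. Non Linéaire 15 (1998).

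[H] F. Hélein, *Harmonic Maps, Conservation Laws and Moving Frames*, 2nd ed., Cambridge University Press, 2002.

[J] J. Jost, *Two-Dimensional Geometric Variational Problems*, Wiley, 1991.

[L] P.-L. Lions, *The concentration-compactness principle in the calculus of variations. The limit case, Part 1*, Rev. Mat. Iberoamericana 1 (1985).

[LSZ] L. Lin, A. Sun and X. Zhou, *Min-max minimal disks with free boundary in Riemannian manifolds*, arXiv:1806.04664.

[P] T. H. Parker, *Bubble tree convergence for harmonic maps*, J. Differential Geom. 44 (1996).

[PaR] M. Passare and H. Rullgård, *Amoebas, Monge–Ampère measures, and triangulations of the Newton polytope*, Duke Math. J. 121 (2004).

[PiR] A. Pigati and T. Rivière, *A proof of the multiplicity one conjecture for min-max minimal surfaces in arbitrary codimension*, Duke Math. J. 169 (2020).

[R] T. Rivière, *A viscosity method in the min-max theory of minimal surfaces*, Publ. Math. IHÉS 126 (2017); arXiv:1508.07141.

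[Sa] J. H. Sampson, *Some properties and applications of harmonic mappings*, Ann. Sci. École Norm. Sup. 11 (1978).

[St] M. Struwe, *A global compactness result for elliptic boundary value problems involving limiting nonlinearities*, Math. Z. 187 (1984).

[SU] J. Sacks and K. Uhlenbeck, *The existence of minimal immersions of 2-spheres*, Ann. of Math. 113 (1981).

[Z1] X. Zhou, *On the existence of min-max minimal torus*, J. Geom. Anal. 20 (2010); arXiv:0904.1461.

[Z2] X. Zhou, *On the existence of min-max minimal surface of genus $g\ge2$*, Commun. Contemp. Math. 19 (2017).
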